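\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\F{{\mathbf F}}
\def\PP{{\mathbf P}}
\def\B{{\mathcal B}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\rank{\mathrm{rank}}
\def\sign{\mathrm{sign}}

\title[Counting quadratic twists]
{Counting quadratic twists of rank two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rubin and Silverberg found infinite families of elliptic curves over $\Q$
for which $\gg x^{1/3}$ squarefree twists up to $x$ have rank at least $2$,
and others for which $\gg x^{1/6}$ have rank at least $3$. We give a short,
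self-contained proof of these results and of their refinements under the
Parity Conjecture. The twists come from linear forms that take square
values simultaneously, and all the rank $3$ families are checked by hand
in one table. The counting theorem of Stewart and Top is replaced by an
argument with congruences and areas of triangles, in which no Thue
equation appears.
\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E:y^2=f(x)$, with $f\in\Q[x]$ monic of degree $3$,
and write $E_D$ for the twist $Dy^2=f(x)$. We are interested in
\[
N_r(E,x)=\#\{\text{squarefree }D\in\Z:\ |D|<x,\ \rank\,E_D(\Q)\ge r\},
\]
and in the number $N_r^+(E,x)$ of those $D$ for which the rank also has the
parity of $r$. The Parity Conjecture for a curve $E'$ is the equality
$w(E')=(-1)^{\rank\,E'(\Q)}$, where $w$ denotes the root number.

Gouv\^ea and Mazur \cite{GM} obtained lower bounds for such counts by
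specializing a twist over $\Q(u)$. Stewart and Top \cite{ST} made this into
a general method and applied it, among others, to Mestre's rank $2$ twists
\cite{Me92}. Howe, Lepr\'evost, and Poonen \cite{HLP} gave rank $2$ twists
by sextic polynomials for special $E$, and Mestre \cite{Me98} announced a
family of rank $3$ twists. Rubin and Silverberg \cite{RS} recovered these
constructions, added three families of rank $3$, and proved that for large
$x$
\begin{equation}\label{main}
N_2(E,x)\gg x^{1/3},\qquad N_3(E,x)\gg x^{1/6}
\end{equation}
for the curves in the respective families. For certain of these curves they
deduced the same bounds for $N_3^+$ and $N_4^+$, respectively, from the
Parity Conjecture.

The proof in \cite{RS} combines computer calculations with Silverman's
specialization theorem \cite{Si}, Rohrlich's theorem on root numbers
\cite{Ro}, and Theorem 1 of \cite{ST}. The last of these is the deepest
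ingredient. It joins the squarefree sieve of Greaves \cite{Gr} to the
method of Erd\H os and Mahler \cite{EM}, which controls repeated values of
a binary form by counting solutions of Thue equations. As far as we know
this is still the standard route; see \cite{Chan} for a recent use of it.

Here we prove \eqref{main} and its conditional refinements without these
results and without machine computation. The twists are constructed in
\S\S\ref{forms}--\ref{rank3} and counted in \S\ref{dens}.
Theorems \ref{two} and \ref{three} cover the families of Theorems 3.1 and
4.1--4.3 of \cite{RS}, and Theorem \ref{final} contains Theorems 5.3--5.6
of \cite{RS}. We give a general formula for the twists and their points in
place of the expanded polynomials printed there.

The count rests on one observation. Let $F$ be a binary form and let $a,b$
be coprime and of size at most $T$. For most $(a,b)$, the primes above
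$T^\varepsilon$ divide $F(a,b)$ at most once, and their product $R$ is at
least $T^2$. Then $R$ can be read off from the square class of $F(a,b)$.
Since $R$ has boundedly many prime factors, it leaves boundedly many choices
for $(a:b)$ modulo $R$. Since $R\ge T^2$, each choice leaves at most five
pairs $(a,b)$.

Several ideas below are borrowed. Passing to a biquadratic cover of genus
zero is the method of Mestre and of \cite{RS}; we only change the
coordinates, in a way that makes the computations linear.
Lemma \ref{small} follows \cite{EM}. Lemma \ref{large} is due to Greaves,
and we keep his plan of fixing the cofactor of a large square, but need only
the Chinese Remainder Theorem to carry it out. Lemma \ref{spec} is the
height argument of Dem'janenko and Manin \cite{De,Ma}, and the use of parity
comes from \cite{GM,RS}. Large prime factors were used to tell
specializations apart, with a logarithmic loss, in \cite[Theorem 2]{ST},
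\cite{DZ}, and \cite{BL}.

Besides basic facts on elliptic curves and heights, the proof of
\eqref{main} uses Hensel's lemma and Chebyshev's estimates for primes. For
irreducible sextics it also uses two classical bounds: a number field has
$O(y)$ integral ideals of norm at most $y$, and
$|\sum_{x\in\F_q}\chi(P(x))|\le(\deg P-1)\sqrt q$ for the quadratic
character $\chi$ and nonconstant squarefree $P\in\F_q[x]$ (Weil).

\section{Constructing twists from linear forms}\label{forms}

Let $\Phi\in\Q[X,Y]$ be a squarefree cubic form, and put $t=X/Y$. Call a
nonzero linear form $\ell\in\Q[X,Y]$ \emph{admissible} for $E$ if it does
not divide $\Phi$ and
\[
f(\xi)=\ell\,\Phi\,\eta^2
\]
for some nonconstant $\xi\in\Q(t)$ and some $\eta\in\Q(X,Y)$.

\begin{lem}\label{isog}
A form that is admissible for a curve $\tilde E:y^2=\tilde f(x)$ isogenous
to $E$ over $\Q$ is admissible for $E$.
\end{lem}

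\begin{proof}
An isogeny $\tilde E\to E$ commutes with negation, so it has the shape
$(x,y)\mapsto(\phi(x),y\psi(x))$. Hence $f\circ\phi=\tilde f\psi^2$, and we
replace $\xi$ by $\phi\circ\xi$.
\end{proof}

\begin{prop}\label{cover}
Let $r\in\{2,3\}$, and let $\ell_1,\dots,\ell_r$ be admissible forms, no two
proportional, with $f(\xi_i)=\ell_i\Phi\eta_i^2$. If $r=3$, assume that all
three take square values at some nonzero $(X_0,Y_0)\in\Q^2$. Then there are
forms $A,B,z_1,\dots,z_r\in\Q[u,v]$ with $\deg A=\deg B=2r-2$ such that
\[
\ell_i(A,B)=z_i^2\qquad(1\le i\le r)
\]
and $\Phi(A,B)$ is squarefree. If we set $v=1$ and $g=\Phi(A,B)\in\Q[u]$,
then the $r$ points
\[
P_i=\bigl(\xi_i(A/B),\ z_i\,\eta_i(A,B)\bigr)\in E_g(\Q(u))
\]
are independent.
\end{prop}

\begin{proof}
If $r=2$, take $(z_1,z_2)=(v,u)$. If $r=3$, there is a relation
$\sum c_i\ell_i=0$ with all $c_i\ne0$. The smooth conic $\sum c_iz_i^2=0$
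has a rational point by hypothesis, so it is parametrized by quadratic
forms $z_i(u,v)$. In both cases solve the linear equations
$\ell_i(A,B)=z_i^2$ for $A$ and $B$. No $\ell_i$ vanishes at a zero of
$\Phi$, so above each such zero lie $2^{r-1}=2r-2$ distinct points
$(\pm\sqrt{\ell_1}:\dots:\pm\sqrt{\ell_r})$. Thus $\Phi(A,B)$, which has
degree $6r-6$, has $6r-6$ distinct zeros.

Identify $t$ with $A/B$. The isomorphism $(x,y)\mapsto(x,y\sqrt g)$ from
$E_g$ to $E$ takes $P_i$ to $P_i'=(\xi_i(t),\pm\sqrt{f(\xi_i(t))})$. The
elements $f(\xi_i)$ are independent modulo squares in $\Q(t)$, because
$\ell_i$ divides $\ell_j\Phi$ once if $j=i$ and not at all otherwise. So for
each $i$ some automorphism over $\Q(t)$ negates $P_i'$ and fixes the other
$P_j'$. A relation $\sum n_jP_j'=O$ therefore gives $2n_iP_i'=O$. As
$\xi_i$ is nonconstant, $P_i'$ is not torsion, and $n_i=0$.
\end{proof}

\begin{rem}\label{deg}
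When $r=3$, any rational point of the conic may be placed at $(u:v)=(1:0)$.
Then $\deg g=11$ if that point lies above a zero of $\Phi$, and $\deg g=12$
otherwise.
\end{rem}

\section{Rank 2}\label{rank2}

Cases (a) and (b) below go back to Proposition 4 of \cite{HLP}, and for them
we follow the proof of Theorem 3.1 of \cite{RS}. Case (c) is needed for the
conditional results. It was treated in Theorem 5.4 of \cite{RS}, with the
odd prime equal to $3$, by means of explicit formulas.

\begin{thm}\label{two}
Assume one of the following.
\begin{enumerate}
\item[(a)] Some nontrivial automorphism of $E[2]$ commutes with the Galois
action, and $\End_\C(E)\ne\Z[i]$.
\item[(b)] $E$ has a rational subgroup of odd prime order $p$, and
$\sqrt{-p}\notin\End_\C(E)$.
\item[(c)] The roots of $f$ are real, and either the largest or smallest of
them is rational, or $E$ has a rational subgroup of odd prime order $p$.
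\end{enumerate}
Then $\rank\,E_g(\Q(u))=2$ for some even squarefree $g\in\Q[u]$ of degree
$6$. In case \textup{(c)}, $g$ can be taken to have a real root.
\end{thm}

\begin{proof}
Each hypothesis provides a curve $\tilde E:y^2=\tilde f(x)$ isogenous to
$E$, with $\tilde f$ monic, and a Galois-equivariant bijection from the
roots of $f$ to those of $\tilde f$. There are two kinds.
\begin{itemize}
\item $\tilde E=E$, and the bijection is a nontrivial permutation. In (c) we
use the transposition fixing the given rational root.
\item $\tilde E$ is the quotient by the subgroup of order $p$, and the
bijection is induced by the isogeny $\phi:E\to\tilde E$.
\end{itemize}
The bijection extends to a unique linear fractional transformation $\mu$,
which by uniqueness is defined over $\Q$. In case (c),
\begin{equation}\label{outer}
\text{$\mu$ takes largest root to largest root, or smallest to smallest.}
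\end{equation}
For the second kind this holds because the largest root gives the point of
order $2$ on the identity component of $E(\R)$, and $\phi$ respects identity
components.

We claim that $\mu$ is not affine. Suppose $\mu(t)=\alpha t+\beta$. For the
first kind, $\mu$ has finite order greater than $1$, so $\alpha=-1$. The
roots of $f$ are then symmetric about $\beta/2$, and $\End_\C(E)=\Z[i]$.
For the second kind, $\iota(x,y)=(\mu(x),\alpha^{3/2}y)$ is an isomorphism
$E\to\tilde E$. The endomorphism $\iota^{-1}\phi$ has degree $p$ and
multiplies $dx/y$ by a number $\gamma\in\Q\cdot\sqrt\alpha$, so
$|\gamma|^2=p$. A real multiplier is an integer, so $\gamma$ is not real.
Hence $\alpha<0$ and $\gamma^2=-p$. These conclusions contradict (a) and
(b), respectively, and in (c) the inequality $\alpha<0$ contradicts
\eqref{outer}.

Now take $\Phi=Y^3f(X/Y)$, and write $\mu=M/L$ with linear forms $L,M$.
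The cubic form $L^3\tilde f(M/L)$ has the same zeros as $\Phi$, so it equals
$c\Phi$ with $c\in\Q^\times$. Thus
\[
f(t)=Y\Phi/Y^4,\qquad \tilde f(\mu(t))=cL\Phi/L^4.
\]
Neither $Y$ nor $L$ divides $\Phi$, since $t$ and $\mu(t)$ are finite at its
zeros. So $\ell_1=Y$ and $\ell_2=cL$ are admissible, by Lemma \ref{isog},
and by the claim they are not proportional. Proposition \ref{cover} gives
two independent points on $E_g$, where $g(u)=f(t)$ and $t$ is defined by
$\ell_2(t,1)=u^2$. The rank is at most $2$, because points of $E_g(\Q(u))$
give morphisms to $E$ from the genus $2$ curve $s^2=g(u)$, and its Jacobian
$J$ has $\rank\,\Hom_\Q(J,E)\le2$.

In case (c) it remains to find a root $e$ of $f$ with $\ell_2(e,1)>0$. The
sign of $\ell_2(e,1)$ is that of
\[
\lim_{t\to e}\frac{\tilde f(\mu(t))}{f(t)}
=\frac{\tilde f'(\mu(e))}{f'(e)}\,\mu'(e).
\]
A monic cubic has positive slope at its outer roots and negative slope at
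its middle root. If $\mu'>0$, take the root in \eqref{outer}. If $\mu'<0$,
then $\mu$ reverses cyclic order, so by \eqref{outer} it takes the middle
root to an outer one; take the middle root.
\end{proof}

\section{Rank 3}\label{rank3}

In this section $\Phi=XY(X+Y)$. If $f$ has rational roots $e_1,e_2,e_3$,
listed in any order, then
\begin{equation}\label{ell}
\ell=(e_1-e_2)X+(e_1-e_3)Y
\end{equation}
is admissible, because
$f\bigl(e_1+(e_1-e_2)X/Y\bigr)=\ell\,\Phi\cdot(e_1-e_2)^2/Y^4$.

\begin{thm}\label{three}
Let $E$ be a quadratic twist of $y^2=x(x-1)(x-\lambda)$, where
$\lambda\ne0,1$ and, for some $a\in\Q$,
\[
\text{\rm(a) }\lambda=-2a^2,\quad
\text{\rm(b) }\lambda=\frac{1-a^2}{a^2+2},\quad
\text{\rm(c) }\lambda=\frac{a(a-2)}{a^2+1},\quad\text{or}\quad
\text{\rm(d) }\lambda=a^2.
\]
Then $\rank\,E_g(\Q(u))\ge3$ for some squarefree $g\in\Q[u]$. In cases
\textup{(a)--(c)}, $g$ is a product of three quartics, and in case
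\textup{(d)} it is a product of two quartics and a cubic.

Case \textup{(d)} includes every $E$ that has $E[2]\subseteq E(\Q)$ and a
rational cyclic subgroup of order $4$.
\end{thm}

\begin{proof}
Twisting $E$ only multiplies $g$ by a constant, so let
$f=x(x-1)(x-\lambda)$. In (d) we may assume $a>0$. Consider the table below,
in which the value of each form at $(X_0,Y_0)$ is written beneath it.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|ccc}
 &(X_0,Y_0)&\ell_1&\ell_2&\ell_3\\ \hline
\text{(a)}&(\lambda,1)&X+(1-\lambda)Y&(\lambda-1)X+\lambda Y&-X-\lambda Y\\
 &&1&\lambda^2&4a^2\\ \hline
\text{(b)}&-(1+\lambda)(1,1)&-X-\lambda Y&-\lambda X-Y&
   (\lambda-1)X+\lambda Y\\
 &&(1+\lambda)^2&(1+\lambda)^2&a^2(1+\lambda)^2\\ \hline
\text{(c)}&(\lambda,1)&X+(1-\lambda)Y&(\lambda-1)X+\lambda Y&
   (1-\lambda)X+Y\\
 &&1&\lambda^2&1+\lambda-\lambda^2\\ \hline
\text{(d)}&(-1,0)&-X-\lambda Y&-\lambda X-Y&-(a-1)^2X+4aY\\
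 &&1&a^2&(a-1)^2
\end{array}
\]
In (b) we used $1-2\lambda=a^2(1+\lambda)$. In (c) we have
$1+\lambda-\lambda^2=(a^2+a-1)^2/(a^2+1)^2$. So all the values are squares.
Every form but the last is \eqref{ell} for an ordering of $0,1,\lambda$. The
last is \eqref{ell} for the $2$-isogenous curve
$y^2=x(x+(a-1)^2)(x+(a+1)^2)$, with $e_1=-(a-1)^2$ and $e_2=0$. So all the
forms are admissible.

No two forms in a row are proportional. In (a)--(c) their pairwise
determinants are, up to sign, $\lambda^2-\lambda+1$, $\lambda(2-\lambda)$,
and either $1-2\lambda$ (in (a)) or $1-\lambda^2$ (in (b) and (c)). These
are nonzero, since $\lambda<0$ in (a), $-1<\lambda\le\frac12$ in (b), and
$1+\lambda-\lambda^2\ge0$ in (c). In (d) the ratios of the two coefficients
are $a^2$, $a^{-2}$, and a negative number.

Proposition \ref{cover} now applies, with $g=AB(A+B)$. The degrees follow
from Remark \ref{deg}, since in (d) the point $(X_0,Y_0)$ is a zero of
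$\Phi$.

Finally, suppose that $E[2]\subseteq E(\Q)$ and that $P$ generates a
rational subgroup of order $4$. After a translation and a twist, we have
$f=x(x-1)(x-\lambda)$ and $2P=(0,0)$. The conjugates of $P$ are among
$\pm P$, so $x(P)\in\Q$. The duplication formula
$x(2P)=(x(P)^2-\lambda)^2/4f(x(P))$ then gives $\lambda=x(P)^2$.
\end{proof}

\begin{rem}\label{cong}
For $y^2=x^3-x$, formula \eqref{ell} gives $X-Y$, $X+2Y$, and $2X+Y$, and
the conic is $z_1^2+z_2^2=z_3^2$. Taking $(z_1,z_2,z_3)=(u^2-1,2u,u^2+1)$
yields
\[
g=-\tfrac2{27}(u^4+1)(u^4-6u^2+1)(u^4+6u^2+1).
\]
As $E_{-1}\cong E$, this is the twist by $6(u^{12}-33u^8-33u^4+1)$ of
Theorem 4.5 of \cite{RS}. Note that $g$ has real roots.
\end{rem}

\section{Densities}\label{dens}

Let $F\in\Z[U,V]$ be a squarefree form of degree $n\ge4$, and put
\[
\B(T)=\{(a,b)\in\Z^2:\ \gcd(a,b)=1,\ |a|\le T,\ 0<b\le T\}.
\]
Throughout, $T$ is large and implied constants may depend on $F$. Let
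$\rho_F(d)$ be the number of zeros of $F$ in $\PP^1(\Z/d\Z)$. This function
is multiplicative. By Hensel's lemma it is bounded on prime powers, and
$\rho_F(p^e)=\rho_F(p)\le n$ if $e\ge1$ and $p$ does not divide the
discriminant of $F$.

\begin{lem}\label{space}
At most $1+4T^2/d$ pairs in $\B(T)$ reduce to any given point of
$\PP^1(\Z/d\Z)$.
\end{lem}

\begin{proof}
Order these pairs by $a/b$. The determinant of two consecutive ones is a
nonzero multiple of $d$, so with the origin they span a triangle of area at
least $d/2$. These triangles have disjoint interiors and lie in a rectangle
of area $2T^2$.
\end{proof}

For $0<\varepsilon<1$ and $F(a,b)\ne0$, write $|F(a,b)|=SR$, where the prime
factors of $S$ are at most $T^\varepsilon$ and those of $R$ exceed
$T^\varepsilon$. Pairs with $F(a,b)=0$ are ignored in the next two lemmas.

\begin{lem}\label{small}
The number of pairs in $\B(T)$ with $S>T$ is $O(\varepsilon T^2+T)$,
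uniformly in $\varepsilon$.
\end{lem}

\begin{proof}
By Lemma \ref{space} and the estimate $\sum_{p\le y}(\log p)/p\ll\log y$,
\[
\sum_{\B(T)}\log S\ll\sum_{p\le T^\varepsilon}\
\sum_{e\ge1,\ p^e\ll T^n}\Bigl(1+\frac{T^2}{p^e}\Bigr)\log p
\ll(T^\varepsilon+\varepsilon T^2)\log T.\qedhere
\]
\end{proof}

\begin{lem}\label{large}
If $F$ has no irreducible factor of degree greater than $6$, then for fixed
$\varepsilon$ the number of pairs in $\B(T)$ with $R$ not squarefree is
$o(T^2)$.
\end{lem}

\begin{proof}
We count pairs with $p^2\mid F(a,b)$ for a prime $p>T^\varepsilon$. By Lemma
\ref{space}, the primes $p\le T^2\sqrt{\log T}$ contribute
\[
\ll\sum_p(1+T^2/p^2)\ll T^2/\sqrt{\log T}+T^{2-\varepsilon}.
\]
A larger $p$ divides neither the content of $F$ nor the resultant of two of
its irreducible factors. So for one such factor $G$, of degree $\nu$, say,
\begin{equation}\label{cofactor}
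G(a,b)=mp^2,\qquad 0<|m|\ll T^{\nu-4}/\log T.
\end{equation}
This is impossible if $\nu\le4$, which already settles the twists of
\S\ref{rank3}. The case $\nu=5$ does not occur for the even sextics of
\S\ref{rank2}, and is deferred to Remark \ref{quintic}.

Let $\nu=6$ and $\rho=\rho_G$. For primes $q$ outside a finite set,
$\rho(q^e)=\rho(q)$ is the number of degree one primes above $q$ in the
field generated by a root of $G(x,1)$. It is thus at most the number of
ideals of norm $q^e$. On the integers $d$ composed of the remaining primes,
$\rho$ is bounded and $\sum1/d$ converges. Hence
\begin{equation}\label{mean}
\sum_{1\le m\le y}\rho(m)\ll y.
\end{equation}

Fix $m$, let $q$ be a prime exceeding a suitable constant depending only on
$G$, and let $q^e$ exactly divide $m$. We claim that the solutions of
\eqref{cofactor} reduce to at most $\frac23q\,\rho(q^e)$ points of
$\PP^1(\Z/q^{e+1}\Z)$. Indeed, $G(a,b)/m$ must be a square modulo $q$, and
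since $\nu$ is even this condition depends only on the point. If $e=0$, it
holds at $q/2+O(\sqrt q)$ points, by Weil's bound. If $e>0$, each zero of
$G$ modulo $q^e$ is simple. So on its $q$ lifts, normalized to have one
fixed coordinate equal to $1$, the quotient $G/q^e$ takes each value modulo
$q$ once. Only $(q+1)/2$ of the lifts qualify, and the claim follows.

Let $q_1<q_2<\cdots$ be the primes exceeding that constant, put
$Q_j=q_1\cdots q_j$, and define $j=j(m)$ by $Q_j\le T^2/|m|<Q_{j+1}$. By the
Chinese Remainder Theorem, the solutions for this $m$ reduce to at most
$(2/3)^jQ_j\,\rho(|m|)$ points modulo $|m|Q_j$. By Lemma \ref{space}, each
point accounts for at most $5q_{j+1}$ pairs. The $m$ with a given value of
$j$ satisfy $|m|\le T^2/Q_j$, so by \eqref{mean} together they contribute
\begin{equation}\label{tail}
\ll(2/3)^jq_{j+1}T^2.
\end{equation}
The series $\sum_j(2/3)^jq_{j+1}$ converges, as $q_j\ll j^2$. Since
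$T^2/|m|\gg\log T$, the least $j$ that occurs tends to infinity with $T$.
The total is therefore $o(T^2)$.
\end{proof}

\begin{prop}\label{classes}
Suppose $F$ has no irreducible factor of degree greater than $6$, and fix
$\delta>0$. On any set of at least $\delta T^2$ pairs in $\B(T)$, the
nonzero values of $F$ represent $\gg_\delta T^2$ classes in
$\Q^\times/(\Q^\times)^2$.
\end{prop}

\begin{proof}
If $|F(a,b)|<T^3$, then one of the $n\ge4$ complex linear factors of $F$ is
$O(T^{3/4})$ at $(a,b)$. Only $O(T^{7/4})$ pairs have this property. Discard
them, along with the pairs counted in Lemmas \ref{small} and \ref{large}. If
$\varepsilon$ is small enough in terms of $\delta$, at least $\delta T^2/2$
pairs remain.

For a remaining pair, $R$ is squarefree and $R\ge T^2$. Moreover $R$ depends
only on the square class of $F(a,b)$, being the product of the primes above
$T^\varepsilon$ that occur to an odd power. As $R\ll T^n$, it has at most
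$(n+1)/\varepsilon$ prime factors, so $\rho_F(R)\le n^{(n+1)/\varepsilon}$.
By Lemma \ref{space}, each square class comes from at most
$5n^{(n+1)/\varepsilon}$ remaining pairs.
\end{proof}

\begin{lem}\label{spec}
If $g\in\Q[u]$ is nonconstant and squarefree, then
$\rank\,E_{g(c)}(\Q)\ge\rank\,E_g(\Q(u))$ for all but finitely many
$c\in\Q$.
\end{lem}

\begin{proof}
Let $h$ be the logarithmic height, and let $\hat h$ be the canonical height
on $E(\overline\Q)$, normalized so that $\hat h-h\circ x$ is bounded. For
$g(c)\ne0$, specialization followed by the isomorphism $E_{g(c)}\cong E$ is
a homomorphism $P\mapsto P_c$ from $E_g(\Q(u))$ to $E(\overline\Q)$. If
$P=(\xi,\eta)$, then $x(P_c)=\xi(c)$, so
\[
\hat h(P_c)=\deg(\xi)\,h(c)+O_P(1).
\]
Dividing by $h(c)$ and letting $h(c)\to\infty$ shows that $P\mapsto\deg\xi$
(with $O\mapsto0$) is a quadratic form with integer values. If $\xi$ is
constant, then $g\eta^2$ is constant, so $\eta=0$ and $2P=O$. The form is
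therefore positive on points of infinite order and, being rational, is
positive definite on the span of any independent points $P_1,\dots,P_r$.
So the Gram determinant of their specializations, divided by $h(c)^r$, has a
positive limit. The specializations are thus independent once $h(c)$ is
large.
\end{proof}

\begin{thm}\label{count}
Let $g\in\Q[u]$ be squarefree of degree $2k-1$ or $2k$, with $k\ge2$, and
with no irreducible factor of degree greater than $6$. Suppose
$\rank\,E_g(\Q(u))\ge r$.
\begin{enumerate}
\item[(i)] For large $x$, $N_r(E,x)\gg x^{1/k}$.
\item[(ii)] Assume the Parity Conjecture for the twists of $E$. If $g$ has a
real root, or if $w(E_{g(c)})=(-1)^{r+1}$ for some $c\in\Q$ with
$g(c)\ne0$, then $N_{r+1}^+(E,x)\gg x^{1/k}$ for large $x$.
\end{enumerate}
\end{thm}

\begin{proof}
Scale $g$ by a square so that $g\in\Z[u]$, and let $F=V^{2k}g(U/V)$. Take
$T$ to be a small constant times $x^{1/2k}$, so that $|F|<x$ on $\B(T)$. By
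Lemma \ref{spec}, for all but boundedly many pairs the squarefree part of
$F(a,b)$ is counted by $N_r(E,x)$. Since $\#\B(T)\gg T^2$, Proposition
\ref{classes} gives (i).

For (ii) we use the standard formula $w(E'_d)=\chi_d(-N)w(E')$. Here $E'$
has conductor $N$, and the character $\chi_d$ of $\Q(\sqrt d)$ has conductor
prime to $N$. If $d$ is a square in $\Q_p$ for all $p\mid2N$, the formula
reads $w(E'_d)=\sign(d)w(E')$.

Let $c=a_0/b_0$, in lowest terms, be the given number, or any number with
$g(c)\ne0$ if $g$ has a real root. Put $E'=E_{g(c)}$, and let $M$ be a high
power of $2N$. If $(a,b)\equiv(a_0,b_0)\pmod M$, then $F(a,b)/F(a_0,b_0)$ is
a square in $\Q_p$ for all $p\mid2N$, and so
\[
w(E_{F(a,b)})=\sign\bigl(g(a/b)g(c)\bigr)\,w(E').
\]
Under either hypothesis, the right side is $(-1)^{r+1}$ for $a/b$ in some
nonempty open interval $I$. (A squarefree polynomial changes sign at a real
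root.) By M\"obius inversion, $\gg T^2$ pairs in $\B(T)$ satisfy the
congruence and have $a/b\in I$. With boundedly many exceptions, their twists
have rank at least $r$ and congruent to $r+1$ modulo $2$. Apply Proposition
\ref{classes} to these pairs.
\end{proof}

\begin{thm}\label{final}
The following bounds hold for large $x$.
\begin{enumerate}
\item[(i)] If $E$ is as in Theorem \ref{two}, then $N_2(E,x)\gg x^{1/3}$.
\item[(ii)] If $E$ is as in Theorem \ref{three}, then
$N_3(E,x)\gg x^{1/6}$.
\end{enumerate}
If the twists of $E$ satisfy the Parity Conjecture, so do the following.
\begin{enumerate}
\item[(iii)] If $E$ is as in Theorem \ref{two}\textup{(c)}, then
$N_3^+(E,x)\gg x^{1/3}$.
\item[(iv)] If $E$ is as in Theorem \ref{three}\textup{(d)}, or is
$y^2=x^3-x$, then $N_4^+(E,x)\gg x^{1/6}$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{count} with $(r,k)=(2,3)$ or $(3,6)$. The real root
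needed in (iii) is supplied by Theorem \ref{two}. In (iv), either $g$ has
degree $11$, or we use Remark \ref{cong}.
\end{proof}

\section{Remarks and questions}

Theorem \ref{final} does not depend on this section. The two remarks below
complete a proof of the general counting statement, Theorem 5.1 of
\cite{RS}, for $\deg g\ge3$. (Twists by polynomials of smaller degree have
rank $0$ over $\Q(u)$.)

\begin{rem}\label{quintic}
Here is the case $\nu=5$ of Lemma \ref{large}. Estimate \eqref{mean} still
holds, and now $T/|m|\gg\log T$. Define $j$ by $Q_j\le T/|m|<Q_{j+1}$, and
put $d=|m|Q_j\le T$. With $q^e$ as before, at most $(q+1)\rho(q^e)$ points
modulo $q^{e+1}$ lie above zeros of $G$ modulo $q^e$. At all but at most
$5\rho(q^e)$ of them $G/m$ is a unit modulo $q$. Since $\nu$ is odd, it is
then a square for exactly half of the residue pairs representing the point.
So the solutions for $m$ lie in at most $d\,(2/3)^jQ_j\,\rho(|m|)$ residue
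pairs modulo $d$, each containing $O(T^2/d^2)$ elements of $\B(T)$. Their
number is thus $\ll(2/3)^j\rho(|m|)\,TQ_{j+1}$. Summing over $|m|\le T/Q_j$
gives \eqref{tail} again, and the proof ends as before.
\end{rem}

\begin{rem}
With no restriction on the factors of $g$, one still has
$N_r(E,x)\gg x^{1/k}/\log^2x$. This comes from Theorem 2 of \cite{ST}, and
we include a proof for completeness, with no claim of novelty.

By Theorem \ref{count} we may assume that $F$ has an irreducible factor $G$
of degree at least $2$. By the prime ideal theorem, the set $\mathcal P$ of
primes $p\in(y^{2/3},y]$ with $\rho_G(p)>0$ has $\gg y/\log y$ elements. For
$p\in\mathcal P$, a zero of $G$ modulo $p$ defines a lattice of index $p$ in
$\Z^2$. Choose a basis $v_1,v_2$ with $|v_1|\le|v_2|$ and
$|v_1||v_2|\le2p$. A given $v_1$ arises from $O(1)$ primes in $\mathcal P$,
since these divide $G(v_1)\ne0$. So for at least half of the primes we have
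$|v_1|\gg\sqrt{y/\log y}$, and hence $|v_1|,|v_2|\ll\sqrt{y\log y}$.

These two vectors are nonzero modulo $p$ and have determinant $\pm p$. They
therefore define the same point modulo $p$ and different points modulo
$p^2$. By Hensel's lemma, $p$ divides at least one of $F(v_1),F(v_2)$
exactly once. The squarefree part of that value is $O((y\log y)^k)$ and is
divisible by $p$. Such an integer has $O(1)$ prime factors in $\mathcal P$,
so we obtain $\gg y/\log y$ distinct squarefree parts. Take $y\log y$ to be
a small multiple of $x^{1/k}$ and apply Lemma \ref{spec}.
\end{rem}

The proof of Proposition \ref{classes} uses the degrees of the factors of
$F$ only to show that the squarefree part of $F(a,b)$ is large. This
suggests a question that asks for much less than squarefree values.

\begin{prob}
Let $F$ be irreducible of degree greater than $6$. Is there a $\delta>0$
such that, for all large $T$, the squarefree part of $|F(a,b)|$ exceeds
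$T^{2+\delta}$ for at least $\delta T^2$ pairs in $\B(T)$?
\end{prob}

\end{document}
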